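\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Erschler's theorem\\ on the drift in iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$, let $l$ be the
word length, and let $\mu$ be the uniform measure on $S$. The \emph{drift} and
the \emph{entropy} of the simple random walk on $G$ are
$$
L_G(n)=\sum_{x\in G}\mu^{*n}(x)\,l(x),\qquad
H_G(n)=-\sum_{x\in G}\mu^{*n}(x)\ln\mu^{*n}(x).
$$
We write $u\asymp v$ if $u/v$ lies between two positive constants for all large
values of the argument. The $j$-fold iterated logarithm is denoted by $\ln_j$,
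with $\ln_0t=t$.

The drift has order $\sqrt n$ on $\Z^d$ and order $n$ on non-amenable groups.
The first intermediate rates, $n^{1-2^{-i}}$ and $n/\ln n$, were found by
Erschler (see \cite{E1} and the references in \cite{E2}). In \cite{E2} she
showed that iterated wreath products have drift of order
$$
\frac{n}{\ln_i n}\qquad\text{and}\qquad\frac{n}{(\ln_j n)^{1/2^i}}.
$$
Her proof studies the local times of a planar walk at a fixed time. It uses
the concavity of several functions built from iterated logarithms, the mean
and variance of the range, and a limit theorem for the number of returns. The
earlier examples serve as the bases of the induction.

The closest later argument is that of Amir and Vir\'ag
\cite[Theorems 9 and 13]{AV}. It works for permutational wreath products and
replaces concavity by subadditivity. The lower bound comes from a renewal
description of the visits to a site, a count of the times spent at rarely
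visited sites, and a minimization over the possible local times. The upper
bound is a separate argument. To apply the two, one needs two-sided estimates
for the tail of the first return time.

Here we prove Erschler's theorem without any such estimate of the range, the
local times or the return time. We stop the walk at an independent exponential
time. Then the time spent at each visited site is \emph{exactly} exponential,
so each visited lamp again performs a walk stopped at an exponential time. One
identity therefore gives both bounds at every level of the iteration, and the
earlier examples are obtained along the way. We return to a fixed number of
steps only once, at the end.

The reduction of the drift to a sum over lamps is Erschler's. The almost
monotonicity of the drift is due to Lee and Peres \cite[Lemma 4.1]{LP}, and is
used for a similar purpose in \cite{AV}; we include its short proof. The
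exponential law of the local time of a killed Markov process is classical (see
\cite{MR}), and \v Cern\'y \cite{C} proved an asymptotic counterpart for the
planar walk at a fixed time. What we add is the observation that this law
turns the drift problem into a closed recursion. We use without proof only
textbook facts about Markov chains, Poisson processes and entropy.

Section 2 compares the drift at an exponential time with the drift after $n$
steps. Section 3 contains the identity for local times, and Section 4 deduces
the theorem. In Section 5 the same identity gives the order of the entropy.

\section{An auxiliary lemma}

The \emph{continuous-time walk} $(X_s)_{s\ge0}$ on $G$ starts at the identity
$e$. Each generator has its own Poisson clock of rate $1$, and when the clock
rings the walk is multiplied on the right by that generator. Throughout, $T_t$
is an exponential random variable of mean $t$, independent of the walk. Put
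$$
\Lambda_G(t)=\E\, l(X_{T_t}).
$$

\begin{lemma}\label{time}
For every integer $n\ge1$,
$$
\tfrac16\,(L_G(n)-1)\le\Lambda_G(n/|S|)\le 3L_G(n)+1 .
$$
\end{lemma}

\begin{proof}
Write $L=L_G$. By the triangle inequality $L$ is subadditive. Also
\begin{equation}\label{mono}
L(k)\le 2L(m)+1\qquad\text{for }k\le m.
\end{equation}
Indeed, let $j=\lfloor k/2\rfloor$ and take independent $U,U',V$ with laws
$\mu^{*j}$, $\mu^{*j}$, $\mu^{*(m-j)}$. By symmetry, the element
$U(U')^{-1}=(UV)(U'V)^{-1}$ has law $\mu^{*2j}$. So $L(2j)\le2L(m)$, and
\eqref{mono} follows.

Let $N$ be the number of jumps before time $T_{n/|S|}$. It is independent of
the successive increments, so $\Lambda_G(n/|S|)=\E L(N)$. It is geometric:
$\Pr[N\ge k]=(n/(n+1))^k$. In particular $\E N=n$ and $\Pr[N\ge n]>1/3$.

Dividing $N$ by $n$ with remainder and using subadditivity and \eqref{mono},
we get $L(N)\le (N/n)L(n)+2L(n)+1$. This gives the upper bound. On the event
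$N\ge n$, \eqref{mono} gives $L(N)\ge(L(n)-1)/2$, whence the lower bound.
\end{proof}

\section{Functionals of local times}

Let $Y$ be the continuous-time walk on $\Z^d$ with the standard generators,
and let $T=T_t$. Define the local times, the range and the Green function by
$$
b_z=\int_0^T\mathbf 1\{Y_s=z\}\,ds,\qquad R=\{z:b_z>0\},\qquad
g=g_d(t)=\E b_0 .
$$

\begin{lemma}\label{identity}
For every measurable $\varphi:(0,\infty)\to[0,\infty)$,
$$
\E\sum_{z\in R}\varphi(b_z)=\frac tg\,\E\varphi(T_g).
$$
In particular, $\E|R|=t/g$.
\end{lemma}

\begin{proof}
Fix $z$ and $a\ge0$, and consider the stopping time
$$
\sigma=\inf\Bigl\{u:\int_0^u\mathbf 1\{Y_s=z\}\,ds>a\Bigr\}.
$$
The events $b_z>a$ and $\sigma<T$ coincide. When they occur, $Y_\sigma=z$ and
the time spent at $z$ before $\sigma$ is exactly $a$. Given $\sigma<T$, the
pair $\bigl((Y_{\sigma+s}-z)_{s\ge0},\,T-\sigma\bigr)$ has the law of $(Y,T)$,
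by the strong Markov property and the lack of memory of $T$. Therefore
$$
\Pr[b_z>a+a']=\Pr[b_z>a]\,\Pr[b_0>a']\qquad(a,a'\ge0).
$$
Since $0<b_0\le T$, the case $z=0$ shows that $b_0$ is exponential, so it has
the law of $T_g$. The case $a=0$ shows that $b_z$, given $z\in R$, has this
law too. Summing over $z$,
$$
\E\sum_{z\in R}\varphi(b_z)=\E|R|\cdot\E\varphi(T_g).
$$
For $\varphi(s)=s$ the left side is $\E T=t$, so $\E|R|=t/g$.
\end{proof}

\begin{lemma}\label{green}
We have $g_1(t)\asymp\sqrt t$, \ $g_2(t)\asymp\ln t$, \ and
$\Lambda_{\Z}(t)=2g_1(t)$.
\end{lemma}

\begin{proof}
By Fourier inversion, and since $2\theta^2/\pi^2\le1-\cos\theta\le\theta^2/2$
on $[-\pi,\pi]$,
$$
\Pr[Y_s=0]=\Bigl(\frac1{2\pi}\int_{-\pi}^{\pi}
\exp\bigl(-2s(1-\cos\theta)\bigr)\,d\theta\Bigr)^d\asymp s^{-d/2}.
$$
Inserting this in $g_d(t)=\int_0^\infty\exp(-s/t)\Pr[Y_s=0]\,ds$ gives the
first two claims. For $d=1$, the process $|Y_s|$ moves up and down by one at
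equal rates, except at $0$, where it moves up at rate $2$. So
$\E|Y_s|=2\int_0^s\Pr[Y_u=0]\,du$, and hence $\E|Y_T|=2\E b_0$.
\end{proof}

\section{Main result}

As in \cite{E2}, the acting group of a wreath product is written on the left.

\begin{definition}
The wreath product $\Z^d\wr A$ consists of the pairs $(y,f)$, where $y\in\Z^d$
and $f:\Z^d\to A$ equals $e$ outside a finite set. The product is
$$
(y,f)(y',f')=\bigl(y+y',\ z\mapsto f(z)f'(z-y)\bigr).
$$
Given a finite symmetric generating set $S_A$ of $A$, the \emph{standard
generators} of $\Z^d\wr A$ are the $2d$ unit vectors of $\Z^d$ and the
elements of $S_A$ placed at the origin. Right multiplication by a generator of
the first kind moves $y$ to a neighbour. A generator of the second kind
multiplies the \emph{lamp} $f(y)$ on the right by an element of $S_A$.
\end{definition}

\begin{lemma}\label{wreath}
Let $B=\Z^d\wr A$ carry the standard generators, let $t>0$, and let
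$g=g_d(t)$. Then
$$
\frac tg\,\Lambda_A(g)\le\Lambda_B(t)\le\frac tg\,\bigl(\Lambda_A(g)+3\bigr).
$$
\end{lemma}

\begin{proof}
The projection of the continuous-time walk on $B$ to $\Z^d$ is the walk $Y$ of
Section 3. Write $(Y_T,f)$ for the position in $B$ at time $T=T_t$. The clocks
of the generators of the second kind are independent of $(Y,T)$. They act on
the lamp at $z$ during the set of times $\{s\le T:Y_s=z\}$, and these sets are
disjoint and have measures $b_z$. Hence
\begin{equation}\label{lamps}
\begin{gathered}
\text{given $(Y,T)$, the lamps $f(z)$ are independent, and $f(z)$ has}\\
\text{the law of the continuous-time walk $X^A$ on $A$ at time $b_z$.}
\end{gathered}
\end{equation}
In particular $f=e$ outside $R$. Lemma \ref{identity} with
$\varphi(s)=\E\, l_A(X^A_s)$ gives
$$
\E\sum_z l_A(f(z))=\frac tg\,\Lambda_A(g).
$$
Since $\E|R|=t/g$, it remains to check that almost surely
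$$
\sum_z l_A(f(z))\le l_B(Y_T,f)\le\sum_z l_A(f(z))+3|R| .
$$
The first inequality holds because a generator changes the sum by at most one.
For the second, note that $R$ is connected and contains $0$ and $Y_T$.
Starting from $0$, go around a spanning tree of $R$, crossing each edge twice
and setting each lamp on the first visit. Then go along the tree to $Y_T$.
\end{proof}

In the theorem, $F$ carries any symmetric generating set, $\Z$ carries
$\{\pm1\}$, and every wreath product carries the standard generators. This
specifies the simple random walks whose existence is asserted in \cite{E2}.
The assumption that $F$ is nontrivial is implicit there.

\begin{theorem}[Erschler]\label{main}
Let $i,j\ge1$.
\begin{enumerate}
\item Let $F$ be a nontrivial finite group, $G_1=\Z^2\wr F$ and
$G_{i+1}=\Z^2\wr G_i$. Then
$$
L_{G_i}(n)\asymp\frac n{\ln_i n}.
$$
\item Let $F_1=\Z$, $F_{i+1}=\Z\wr F_i$, $H_{1,i}=\Z^2\wr F_i$ and
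$H_{j+1,i}=\Z^2\wr H_{j,i}$. Then
$$
L_{F_i}(n)\asymp n^{1-1/2^i},\qquad
L_{H_{j,i}}(n)\asymp\frac n{(\ln_j n)^{1/2^i}}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D_G(t)=t/\Lambda_G(t)$. Let $\psi(t)=(\ln_kt)^\alpha$ with $k\ge0$ and
$0<\alpha\le1$, and suppose that $D_A\asymp\psi$. Then $\Lambda_A$ is bounded
away from zero for large arguments, so the term $3$ in Lemma \ref{wreath}
affects only the constants: $D_{\Z^d\wr A}(t)\asymp D_A(g_d(t))$. Multiplying
the argument of $\psi$ by a bounded factor does not change its order, so by
Lemma \ref{green}
\begin{equation}\label{rule}
D_{\Z\wr A}(t)\asymp\psi(\sqrt t),\qquad D_{\Z^2\wr A}(t)\asymp\psi(\ln t).
\end{equation}

The law of the continuous-time walk on $F$ converges to the uniform measure.
So $\Lambda_F(t)$ has a finite positive limit, and $D_F(t)\asymp t$. By Lemma
\ref{green}, $D_{\Z}(t)\asymp\sqrt t$. Repeated application of \eqref{rule}
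now gives
$$
D_{G_i}(t)\asymp\ln_it,\qquad D_{F_i}(t)\asymp t^{1/2^i},\qquad
D_{H_{j,i}}(t)\asymp(\ln_jt)^{1/2^i}.
$$
For each of these groups $\Lambda_G(t)\to\infty$. Hence Lemma \ref{time}
yields $L_G(n)\asymp\Lambda_G(n/|S|)\asymp n/D_G(n)$.
\end{proof}

\section{Estimates of the entropy}

From the drift, Erschler deduced that the entropy on $G_i$ lies between
constant multiples of $n/(\ln_in)^2$ and $n/\ln_in$ \cite{E2}. The second is
the true order, as was shown by Benjamini, Duminil-Copin, Kozma and Yadin for
$F=\Z/2\Z$ \cite[Proposition 13 and the remark after it]{BDKY}. Lemma
\ref{identity} gives this as well. The section is not needed for Theorem
\ref{main}.

\begin{theorem}
For the random walks of Theorem \ref{main}, $H_{G_i}(n)\asymp n/\ln_in$.
\end{theorem}

\begin{proof}
The weights $w(x)=(2|S|)^{-l(x)}$ have sum at most $2$. By Jensen's
inequality,
$$
H_G(n)-L_G(n)\ln(2|S|)=\sum_x\mu^{*n}(x)\ln\frac{w(x)}{\mu^{*n}(x)}\le\ln2 ,
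$$
where the sum is over the support of $\mu^{*n}$. So the upper bound follows
from Theorem \ref{main}.

For the lower bound, let $\Ent$ denote Shannon entropy, and put
$h_G(s)=\Ent(X_s)$ and $\mathcal H_G(t)=\E h_G(T_t)$. Let $B=\Z^2\wr A$.
Conditioning does not increase entropy, so \eqref{lamps} and Lemma
\ref{identity} give
$$
\mathcal H_B(t)=\Ent(X_T\mid T)\ge\Ent(f\mid Y,T)
=\E\sum_{z\in R}h_A(b_z)=\frac tg\,\mathcal H_A(g).
$$
Since $\mathcal H_F(t)\to\ln|F|>0$, induction gives
$\mathcal H_{G_i}(t)\ge c_i\,t/\ln_it$ for some $c_i>0$ and all large $t$.

Now take $t=n/|S|$, and let $N$ be as in the proof of Lemma \ref{time}. This
geometric variable has entropy $\ln(n+1)+n\ln(1+1/n)\le\ln(n+1)+1$. As $H_G$
is nondecreasing and subadditive, $H_G(N)\le(1+N/n)H_G(n)$. Therefore
$$
\mathcal H_G(n/|S|)\le\Ent(X_T)\le\Ent(N)+\E H_G(N)\le\ln(n+1)+1+2H_G(n),
$$
and the lower bound follows.
\end{proof}

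\end{document}
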